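\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{problem}[theo]{Problem}
\newenvironment{proof}{\noindent {\sc Proof}.}{\hfill $\Box$ \bigskip}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\title{On decompositions of complete tripartite graphs \\ into cycles of prescribed odd lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study decompositions of the complete tripartite graph $K_{r,s,t}$, where $r\le s\le t$, into cycles of prescribed odd lengths $k_1,\ldots,k_N$. Three conditions are plainly necessary: $r$, $s$, and $t$ have the same parity; the lengths add up to $rs+rt+st$; and $N\le rs$. We prove that they are sufficient whenever $7\le k_i\le L$ for all $i$ and $r\ge 10^4L^{12}$. In particular, for every odd $k\ge 7$, the existence of a $k$-cycle decomposition of $K_{r,s,t}$ is determined for all but finitely many triples $(r,s,t)$.
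\end{abstract}

\section{Introduction}

In 1981, Alspach asked whether a complete graph of odd order $n$ can be decomposed into cycles of any prescribed lengths, provided that these lie between $3$ and $n$ and add up to the number of edges. An affirmative answer was given by Bryant, Horsley, and Pettersson \cite{BHP}. Much less is known for complete multipartite graphs, even when all cycles have the same length; see the survey \cite{Bil}. For uniform length, the case of two parts was solved by Sotteau \cite{Sot}, and the case of three equal parts by Cavenagh.

\begin{theo}{\rm \cite{Cav98}}\label{thm:Cav}
Let $k\ge 3$. Then $K_{m,m,m}$ has a decomposition into $k$-cycles if and only if $k\mid 3m^2$ and $k\le 3m$.
\end{theo}

When the parts have unequal sizes, the parity of the cycle length matters. Lengths $4$, $6$, and $8$ were settled for all complete multipartite graphs in \cite{CBeven}, and Horsley \cite{Hor} dealt with every even length for parts of even size that are large enough compared with the length.

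An odd cycle in $K_{r,s,t}$, on the other hand, must use an edge between every two parts, and this restricts the ratios of the part sizes. Let $r\le s\le t$. A decomposition into triangles forces $r=s=t$. For 5-cycles, Mahmoodian and Mirzakhani \cite{MM} showed in 1995 that $r$, $s$, and $t$ must have the same parity, that $5\mid rs+rt+st$, and that $t\le 4rs/(r+s)$. They conjectured that these conditions suffice. This was proved for two equal parts \cite{CB5,MM}, for even parts \cite{Cav02}, and for various families with distinct odd parts \cite{AIMS,AMM,BC}, including those with $t=4rs/(r+s)$ \cite{Pou}. We are concerned with the general question behind this line of work.

\begin{problem}\label{prob}{\rm
Given odd integers $k_1,\ldots,k_N$, for which $r$, $s$, and $t$ can $K_{r,s,t}$ be decomposed into $N$ cycles of lengths $k_1,\ldots,k_N$?}
\end{problem}

For unequal parts and lengths at least $7$, the strongest general result we know of is the following minimum degree theorem of Hou, Hu, and Wang, which completes the work of Granet and Horsley \cite{GH} on long odd cycles.

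\begin{theo}{\rm \cite{HHW}}\label{thm:HHW}
Let $k\ge 3$ be odd and $\varepsilon>0$. Every graph of sufficiently large order $v$ with all degrees even, number of edges divisible by $k$, and minimum degree at least $\left(\frac{k}{2k-2}+\varepsilon\right)v$ has a decomposition into $k$-cycles.
\end{theo}

Theorem~\ref{thm:HHW} applies to $K_{r,s,t}$ only if $t<\frac{k-2}{k}(r+s)$. The necessary conditions, however, allow $t$ to be as large as $\frac{k-1}{4}(r+s)$. We cover the whole admissible range, including its boundary, and we allow the lengths to vary.

\begin{theo}\label{thm:main}
Let $L\ge 7$ be odd, let $k_1,\ldots,k_N$ be odd integers between $7$ and $L$, and let $10^4L^{12}\le r\le s\le t$. Then $K_{r,s,t}$ has a decomposition into $N$ cycles of lengths $k_1,\ldots,k_N$ if and only if
\begin{enumerate}[(C1)]
\item $r\equiv s\equiv t \pmod 2$;
\item $k_1+\ldots+k_N=rs+rt+st$; and
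\item $N\le rs$.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:main}
Let $k\ge 7$ be odd and $10^4k^{12}\le r\le s\le t$. Then $K_{r,s,t}$ has a decomposition into $k$-cycles if and only if $r\equiv s\equiv t\pmod 2$, $k\mid rs+rt+st$, and $t\le (k-1)rs/(r+s)$.
\end{cor}

For each $L$, only finitely many triples with $r<10^4L^{12}$ satisfy the necessary conditions (Lemma~\ref{lem:nec}). Thus Problem~\ref{prob} is solved for lengths between $7$ and $L$, up to finitely many instances. We do not settle those instances, nor lists containing a 3 or a 5.

Our starting point is a construction of Franceti\'c and \v{S}ajna \cite[Section 6]{FS} for the directed Oberwolfach problem. They set aside one part $X$ of an equipartite digraph and work with paths on the remaining vertices. Each path is then closed into a cycle of the required length by a tail that alternates between $X$ and unused vertices. A rotation fixing $X$ ensures that every arc incident with $X$ is used exactly once. We keep the paths and the alternating tails. No such rotation is available for arbitrary part sizes, so we replace it with a balanced labelling of the ends of the paths, followed by an exact choice of the routes that the tails take through $X$.

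Section 2 fixes the notation, and Section 3 contains the necessary conditions and a simple reduction. The routes are constructed in Section 4. In Section 5 we use them to decompose the join of a sparse graph with a small independent set, and in Section 6 we split $K_{r,s,t}$ into such joins. Section 7 assembles the proof of Theorem~\ref{thm:main} and describes what remains open.

\section{Prerequisites}

Graphs are finite and simple unless they are called multigraphs. We write $K_c$, $\bar K_c$, and $\lambda K_c$ for the complete graph, the empty graph, and the $\lambda$-fold complete multigraph of order $c$. The {\em join} $H\bowtie \bar K_c$ is obtained from a graph $H$ by adding $c$ new vertices, each adjacent to every vertex of $H$ and to no other vertex.

An {\em $m$-path} is a path with $m$ edges. Every path has two {\em ends}. A 0-path is called {\em trivial}, and both of its ends are located at its only vertex. Families of paths may have repeated members.

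A {\em decomposition} of a graph is a family of subgraphs whose edge sets partition its edge set. For a list $\LL=(k_1,\ldots,k_N)$, an {\em $\LL$-decomposition} is a decomposition into $N$ cycles of lengths $k_1,\ldots,k_N$. Throughout, $L\ge 7$ is an odd integer, and an {\em $L$-list} is a list of odd integers between $7$ and $L$.

For a function $f:E(K_c)\to\mathbb{Z}$ and a vertex $x$ of $K_c$, let
$$\|f\|=\sum_{e\in E(K_c)}|f(e)| \qquad\mbox{and}\qquad \deg_f(x)=\sum_{y\ne x}f(xy).$$
We call $f$ {\em nearly constant} if any two of its values differ by at most 2. An edge of $K_c$ is identified with its indicator function.

We shall use K\H{o}nig's theorem that a regular bipartite graph of positive degree has a perfect matching, and Carath\'eodory's theorem that every point of a polytope in $\mathbb{R}^d$ is a convex combination of at most $d+1$ vertices. The only other results needed are the following two.

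\begin{theo}{\rm \cite{EG}}\label{thm:EG}
A graph of order $n$ with more than $(\ell-1)n/2$ edges contains an $\ell$-path.
\end{theo}

\begin{theo}{\rm \cite{BHMS}}\label{thm:BHMS}
Let $\lambda\ge1$ and $3\le k\le c$. Then $\lambda K_c$ has a decomposition into $k$-cycles if and only if $\lambda(c-1)$ is even and $k\mid\lambda\binom c2$.
\end{theo}

\section{Odd cycle decompositions of $K_{r,s,t}$: easy observations}

From now on $r\le s\le t$, and we view $K_{r,s,t}$ as $K_{r,s}\bowtie\bar K_t$.

\begin{lemma}\label{lem:nec}
Let $\LL=(k_1,\ldots,k_N)$ be an $L$-list. If $K_{r,s,t}$ has an $\LL$-decomposition, then (C1)--(C3) hold. Moreover, (C2) and (C3) imply $t<(L-1)r$.
\end{lemma}

\begin{proof}
The degrees $r+s$, $r+t$, and $s+t$ must be even, which gives (C1), and (C2) counts the edges. Deleting the $rs$ edges of $K_{r,s}$ leaves a bipartite graph, so each odd cycle contains one of them. This gives (C3). Finally, (C2) and (C3) yield $t(r+s)\le LN-rs\le(L-1)rs$, whence $t<(L-1)r$.
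\end{proof}

\begin{lemma}\label{lem:split}
Let $\{H_0,\ldots,H_g\}$ be a decomposition of $K_{r,s}$ into spanning subgraphs, and let $c_0,\ldots,c_g$ be positive integers with sum $t$. Then $K_{r,s,t}$ decomposes into copies of $H_0\bowtie\bar K_{c_0},\ldots,H_g\bowtie\bar K_{c_g}$.
\end{lemma}

\begin{proof}
Partition the part of size $t$ into sets of sizes $c_0,\ldots,c_g$, and join the set of size $c_i$ to $H_i$.
\end{proof}

\section{Some useful decompositions}

The goal of this section is to decompose a nearly uniform multigraph on $c$ vertices into paths with prescribed lengths and ends. We follow a principle that goes back to Wilson \cite{Wil}: a signed solution can be made into a genuine one by adding enough uniform solutions. We begin with the uniform ones.

An {\em $m$-unit} is a family of $m$-paths in $K_c$ such that every edge lies in exactly $2m$ of the paths, and every two distinct vertices are the ends of exactly two of the paths.

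\begin{lemma}\label{lem:unit}
Let $2\le m<c$. Every $m$-path in $K_c$ belongs to an $m$-unit.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BHMS}, the multigraph $2(m+1)K_c$ decomposes into $(m+1)$-cycles. For each edge $e$ of $K_c$, divide the $2(m+1)$ cycles that use $e$ into two bundles of size $m+1$. The incidence graph of cycles and bundles is bipartite and $(m+1)$-regular, so it has a perfect matching. From each cycle delete the edge corresponding to its matched bundle. Every edge of $K_c$ is deleted from exactly two cycles, so we obtain an $m$-unit. After a suitable permutation of the vertices, it contains the given path.
\end{proof}

For distinct vertices $x,y,y',w$ of $K_c$, the function
$$xy'+y'w-xy-yw$$
is called a {\em shift}. It records the effect of replacing the 2-path $xyw$ with $xy'w$. The negative of a shift is a shift. The values of a shift add up to 0, and all its degrees are even.

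\begin{lemma}\label{lem:shift}
Let $c\ge5$, and let $z:E(K_c)\to\mathbb{Z}$ be such that $\sum_e z(e)=0$ and $\deg_z(x)$ is even for all $x$. Then $z$ is a sum of at most $10\|z\|$ shifts.
\end{lemma}

\begin{proof}
Fix distinct vertices $\alpha,\beta,\gamma$. We reduce $z$ to zero by subtracting shifts. This preserves both hypotheses on $z$.

First, for each edge $xy$ disjoint from $\{\alpha,\beta\}$, subtract $z(xy)$ times the shift $xy+y\alpha-x\beta-\beta\alpha$. This takes at most $\|z\|$ shifts. The resulting function $z_1$ vanishes on all edges disjoint from $\{\alpha,\beta\}$, and $\|z_1\|\le3\|z\|$.

Next, for each $x\notin\{\alpha,\beta,\gamma\}$, the number $z_1(x\alpha)+z_1(x\beta)=\deg_{z_1}(x)$ is even. Subtract
$$\frac{z_1(x\alpha)+z_1(x\beta)}2\,(x\alpha+x\beta-\alpha\gamma-\beta\gamma)
+\frac{z_1(x\alpha)-z_1(x\beta)}2\,(x\alpha+\alpha\gamma-x\beta-\beta\gamma).$$
This clears the edges $x\alpha$ and $x\beta$ using $\max\{|z_1(x\alpha)|,|z_1(x\beta)|\}$ shifts. Let $\sigma\le\|z_1\|$ be the total number of shifts used at this stage. The resulting function $z_2$ is supported on the triangle $\alpha\beta\gamma$, and $\|z_2\|\le\|z_1\|-\sigma+2\sigma\le6\|z\|$.

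The three values of $z_2$ on the triangle have the same parity and add up to 0, so they are all even. Let $e'$ be an edge disjoint from the triangle. Then $z_2=\sum_e z_2(e)(e-e')$, where $e$ runs over the triangle. Each such $e$ is opposite to $e'$ in a 4-cycle with consecutive edges $e_1,e,e_2,e'$, and
$$2(e-e')=(e_1+e-e_2-e')+(e+e_2-e'-e_1)$$
is a sum of two shifts. Hence $z_2$ is a sum of $\|z_2\|$ shifts. In total we have used at most $(1+3+6)\|z\|$ shifts.
\end{proof}

\begin{cor}\label{cor:routes}
Let $M\ge2$ and $c\ge M+3$. Let $\mu_0,\mu_1,\ldots,\mu_M$ be nearly constant functions from $E(K_c)$ to the non-negative integers such that
\begin{enumerate}[(a)]
\item $\|\mu_0\|=\sum_{m=1}^M m\|\mu_m\|$;
\item $\sum_{m=0}^M\deg_{\mu_m}(x)$ is even for every vertex $x$; and
\item $\sum_{m=2}^M\|\mu_m\|\ge24M^2c^4$.
\end{enumerate}
Then there is a family of paths in $K_c$, consisting of $\mu_m(xy)$ paths of length $m$ with ends $x$ and $y$ for all $xy\in E(K_c)$ and $1\le m\le M$, such that every edge $e$ lies in exactly $\mu_0(e)$ of the paths.
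\end{cor}

\begin{proof}
Let $p=\binom c2$. For $m\ge2$, let $u_m=\lfloor\frac12\min_e\mu_m(e)\rfloor$, so that $0\le\mu_m(e)-2u_m\le3$ for all $e$. Form a preliminary family consisting of
\begin{itemize}
\item $\mu_1(e)$ copies of each edge $e$;
\item $u_m$ many $m$-units for each $m\ge2$, to be specified below; and
\item $\mu_m(xy)-2u_m$ arbitrary $m$-paths with ends $x$ and $y$, for all $m\ge2$ and all $xy$.
\end{itemize}
This family has the required lengths and ends. Let $\rho(e)$ be the number of paths of the third kind containing $e$. Then
$$\|\rho\|\le3p\sum_{m=2}^Mm=\tfrac32pM(M+1)-3p.$$
However the units are chosen, an edge $e$ lies in
$$\nu(e)=\mu_1(e)+\sum_{m=2}^M2mu_m+\rho(e)$$
members of the family. Let $z=\mu_0-\nu$.

By (a), the values of $z$ add up to 0. The number $\deg_\nu(x)$ has the same parity as the number of paths with an end at $x$, which is $\sum_{m\ge1}\deg_{\mu_m}(x)$. Hence all degrees of $z$ are even by (b).

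The function $z+\rho$ differs from $\mu_0-\mu_1$ by a constant, so its values lie in an interval of length 4. Their mean is $\|\rho\|/p$. Therefore $\|z+\rho\|\le\|\rho\|+4p$, and
$$\|z\|\le2\|\rho\|+4p\le3pM(M+1)\le\tfrac92pM^2.$$
By Lemma~\ref{lem:shift}, the function $z$ is a sum of at most $45pM^2$ shifts.

On the other hand, $\|\mu_m\|\le(2u_m+3)p$ for $m\ge2$, and $c^4>4p^2$. So (c) gives
$$2p\sum_{m=2}^Mu_m\ge96p^2M^2-3pM\ge90p^2M^2.$$
Thus there are at least $45pM^2$ units, and we may assign a different unit to each shift.

Suppose the shift $xy'+y'w-xy-yw$ is assigned an $m$-unit. By Lemma~\ref{lem:unit}, we may choose this unit so that it contains an $m$-path that begins with $x,y,w$ and avoids $y'$. Replace $y$ with $y'$ in that path. Its length and ends do not change, and the given shift is added to $\nu$. Choose the unassigned units arbitrarily. After all replacements, every edge $e$ lies in $\nu(e)+z(e)=\mu_0(e)$ paths.
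\end{proof}

\section{Odd cycle decompositions of $H\bowtie\bar K_c$}

We now close the paths of a decomposition of $H$ into cycles. The next lemma decides which vertex of $\bar K_c$ is to be joined to each end of each path. It is a balanced detachment statement of a well-known kind (compare \cite{BR}), and we include a direct proof.

\begin{lemma}\label{lem:label}
Let $c\ge2$, and let $\PP$ be a family of paths on a vertex set $W$, with exactly $c$ ends located at each vertex of $W$. Assume that each path has been given a type. Then the ends can be labelled with the vertices of $K_c$ so that
\begin{enumerate}[(1)]
\item at each vertex of $W$, every label occurs exactly once;
\item the two ends of each path have distinct labels; and
\item for each type $m$, the function $\mu_m$ is nearly constant, where $\mu_m(xy)$ is the number of paths of type $m$ whose ends are labelled $x$ and $y$.
\end{enumerate}
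\end{lemma}

\begin{proof}
Take a labelling satisfying (1), and two distinct labels $x$ and $y$. We define two matchings on the set $Z$ of ends labelled $x$ or $y$.

The first matching joins the two members of $Z$ located at each vertex of $W$. The second joins the two ends of a path whenever both are in $Z$. Every other member of $Z$ belongs to a path of some type $m$ whose other end has some label $w\notin\{x,y\}$. Sort these members into classes according to $(m,w)$, pair up all but at most one member of each class, and add these pairs to the second matching.

The union of two matchings is bipartite. We may therefore relabel $Z$ with $x$ and $y$ so that matched ends receive different labels. We call this {\em balancing $x$ and $y$}. Afterwards, (1) still holds, no path has both ends labelled $x$ or both labelled $y$, and no new violation of (2) has appeared. Moreover, $|\mu_m(xw)-\mu_m(yw)|\le1$ for all $m$ and all $w\notin\{x,y\}$.

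Repeated balancing thus produces a labelling satisfying (1) and (2). Among all such labellings, choose one that minimizes $\sum_m\sum_e\mu_m(e)^2$. Balancing $x$ and $y$ now preserves $\mu_m(xy)$, the sums $\mu_m(xw)+\mu_m(yw)$, and the values of $\mu_m$ on edges disjoint from $xy$. By minimality, we must already have $|\mu_m(xw)-\mu_m(yw)|\le1$ for all $m$ and all distinct $x,y,w$. Any two edges of $K_c$ meet a common edge, so (3) follows.
\end{proof}

\begin{prop}\label{pro:join}
Let $c\ge5L^2$, and let $n\ge54L^3c^3$ be even. Let $H$ be a graph of order $n$ in which every degree is at most $c$ and congruent to $c$ modulo 2. Let $\LL=(k_1,\ldots,k_N)$ be an $L$-list such that
$$k_1+\ldots+k_N=|E(H)|+cn\qquad\mbox{and}\qquad N\le|E(H)|.$$
Then $H\bowtie\bar K_c$ has an $\LL$-decomposition.
\end{prop}

\begin{proof}
Let $W=V(H)$, let $X$ be the vertex set of $\bar K_c$, and let $K_c$ denote the complete graph on $X$.

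\medskip
{\sc Step 1:} the paths. Let $\Delta=|E(H)|-N\ge0$. We have $\sum_i(k_i-1)=\Delta+cn$, so $\Delta$ is even. Since $|E(H)|\le cn/2$, we also have $3|E(H)|\le\sum_ik_i$. As $k_i\ge7$, it follows that
$$\Delta\le\frac13\sum_{i=1}^N(k_i-3)\le\frac23\sum_{i=1}^N(k_i-5).$$
Let $q\ge0$ be the largest integer with $\sum_{i=1}^q(k_i-5)\le\Delta$. Then $q<N$, and
$$(N-q)L\ge\sum_{i=q+1}^N(k_i-5)\ge\frac13\sum_{i=1}^N(k_i-5)\ge\frac19\sum_{i=1}^N(k_i-1)\ge\frac{cn}9.$$
Using the lower bounds on $c$ and $n$, we obtain
\begin{equation}\label{eq:many}
N-q>\frac{Ln}2\qquad\mbox{and}\qquad N-q\ge6L^2c^4.
\end{equation}
Define
$$\ell_i=\left\{\begin{array}{ll}
k_i-4 & \mbox{for } i\le q,\\
1+\Delta-\sum_{j=1}^q(k_j-5) & \mbox{for } i=q+1,\\
1 & \mbox{for } i>q+1.
\end{array}\right.$$
These are positive odd integers with sum $N+\Delta=|E(H)|$, and $\ell_{q+1}\le k_{q+1}-6$ by the choice of $q$.

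Remove paths $P_1,\ldots,P_{q+1}$ of lengths $\ell_1,\ldots,\ell_{q+1}$ from $H$, one after another. Before each removal, at least $N-q>Ln/2$ edges are left, so Theorem~\ref{thm:EG} provides the next path. Let $P_{q+2},\ldots,P_N$ be the remaining single edges. Then $\{P_1,\ldots,P_N\}$ is a decomposition of $H$.

\medskip
{\sc Step 2:} the labels. Let $M=(L-3)/2$, and give $P_i$ the type
$$m_i=\frac{k_i-\ell_i}2-1.$$
Then $m_i=1$ for $i\le q$, and $2\le m_i\le M$ for $i>q$.

The number of ends of $P_1,\ldots,P_N$ at a vertex $v\in W$ is at most $\deg_H(v)$ and has the same parity as $\deg_H(v)$. Hence we can add trivial paths at $v$ until exactly $c$ ends are located there. Give all trivial paths the type 0. Their total number is
\begin{equation}\label{eq:trivial}
\frac{cn-2N}2=\sum_{i=1}^Nm_i.
\end{equation}
Label all ends with elements of $X$ as in Lemma~\ref{lem:label}, and let $\mu_0,\ldots,\mu_M$ be the resulting nearly constant functions.

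\medskip
{\sc Step 3:} the tails. We check the hypotheses of Corollary~\ref{cor:routes}. Condition (a) is (\ref{eq:trivial}). The sum in (b) counts the ends labelled $x$, so it equals $n$, which is even. The sum in (c) equals $N-q$, which is at least $24M^2c^4$ by (\ref{eq:many}).

Hence there are paths $R_1,\ldots,R_N$ in $K_c$, which we call {\em routes}, such that $R_i$ has length $m_i$, the ends of $R_i$ are the two labels of $P_i$, and every edge $xy$ of $K_c$ lies in exactly $\mu_0(xy)$ routes. For each $xy$, assign the $\mu_0(xy)$ trivial paths labelled $x$ and $y$ bijectively to the routes containing $xy$.

Let $R_i=x_0x_1\ldots x_m$, and let $w_j\in W$ be the vertex of the trivial path assigned to its edge $x_{j-1}x_j$. Define the closed walk
$$T_i=x_0\,w_1\,x_1\,w_2\,\ldots\,w_m\,x_m\,P_i\,x_0,$$
where $P_i$ is traversed from the end labelled $x_m$ to the end labelled $x_0$. Its length is $2m_i+2+\ell_i=k_i$. Each edge of $H$ is used exactly once by the walks $T_1,\ldots,T_N$. So is each edge $vx$ with $v\in W$ and $x\in X$, because exactly one end at $v$ is labelled $x$. We have thus decomposed $H\bowtie\bar K_c$ into closed trails of lengths $k_1,\ldots,k_N$, none of which repeats a vertex of $X$.

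\medskip
{\sc Step 4:} from trails to cycles. Choose the bijections in Step 3 so that $\sum_i|V(T_i)|$ is as large as possible. Suppose that some $T_i$ visits a vertex $v\in W$ more than once. Since $P_i$ is a path, one of these visits comes from a trivial path, labelled $x$ and $y$, say.

By (\ref{eq:many}) and (\ref{eq:trivial}), we have $\|\mu_0\|\ge N\ge6L^2c^4$. Since $\mu_0$ is nearly constant,
$$\mu_0(xy)\ge12L^2c^2-2>L+c.$$
The trivial paths labelled $x$ and $y$ are located at distinct vertices, so at most $L$ of them are located at vertices of $T_i$. The degree of $v$ in $H\bowtie\bar K_c$ is at most $2c$, so at most $c$ trails contain $v$. Each of these trails has been assigned at most one trivial path labelled $x$ and $y$.

Consequently, some trivial path labelled $x$ and $y$ is located at a vertex $v'\notin V(T_i)$ and is assigned to a trail $T_j$ with $v\notin V(T_j)$. Exchange the two trivial paths. Then $T_i$ keeps $v$ and gains $v'$, while $T_j$ gains $v$ and loses at most $v'$. This increases $\sum_i|V(T_i)|$, a contradiction. Hence every $T_i$ is a cycle.
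\end{proof}

\section{Decomposition of $K_{r,s,t}$ into joins}

To apply Proposition~\ref{pro:join}, we must divide the list $\LL$, the largest part, and the edges of $K_{r,s}$ into matching portions. Some care is needed, since there is no room to spare when $N=rs$ or $s=t$. We first divide the list and the largest part.

\begin{lemma}\label{lem:list}
Let $t\ge5L^2$ and $n=r+s$, and let $\LL$ be an $L$-list satisfying (C2) and (C3). Then there are integers $c_0,\ldots,c_g$ with sum $t$, and a partition of $\LL$ into lists $\LL_0,\ldots,\LL_g$, with the following properties. If $\LL_i$ has $N_i$ terms and sum $e_i+c_in$, then
\begin{enumerate}[(1)]
\item $5L^2\le c_i\le6L^3$ for all $i$;
\item $N_i\le e_i\le c_ir$ for all $i$;
\item $c_i$ and $e_i$ are divisible by 4 for all $i\ge1$; and
\item $e_0+\ldots+e_g=rs$ and $e_0\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=\{7,9,\ldots,L\}$. We identify an $L$-list with the vector in $\mathbb{Z}^I$ that counts its terms of each value. Consider the polytope
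$$\Pi=\Big\{y\in\mathbb{R}^I:\ y\ge0,\quad\sum_{k\in I}(k-1)y_k\ge n,\quad\sum_{k\in I}ky_k\le n+r\Big\}.$$
Property (2) says precisely that $\LL_i\in c_i\Pi$. Likewise, (C2), (C3), and $s\le t$ show that $\LL\in t\Pi$.

Let $y$ be a vertex of $\Pi$. Then $y\ne0$, and $y$ has at most two non-zero coordinates. If it has just one, say $y_k$, then $y_k$ equals $n/(k-1)$ or $(n+r)/k$. If it has two, say $y_k$ and $y_{k'}$, then both of the last two inequalities defining $\Pi$ are tight, and they form a linear system with determinant $\pm(k-k')$. In either case, $dy$ is integral for some integer $d$ with $1\le d\le L$. Since $4d<L^2$, we can choose a multiple $c_y$ of $4d$ with $5L^2\le c_y\le6L^2$. Then $c_y$ and all coordinates of $c_yy$ are divisible by 4.

By Carath\'eodory's theorem, $\LL=\sum_{y\in Y}t_yy$, where $Y$ is a set of at most $|I|+1<L/2$ vertices of $\Pi$, and the $t_y$ are non-negative reals with sum $t$. Let $g_y=\max\{0,\lfloor t_y/c_y\rfloor-1\}$. For the pairs $(c_i,\LL_i)$ with $i\ge1$, take $g_y$ copies of $(c_y,c_yy)$ for each $y\in Y$. These pairs satisfy (1)--(3). Let
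$$c_0=\sum_{y\in Y}(t_y-g_yc_y)\qquad\mbox{and}\qquad\LL_0=\sum_{y\in Y}(t_y-g_yc_y)\,y.$$
Both are integral, since they are what remains of $t$ and $\LL$. By convexity, $\LL_0\in c_0\Pi$.

We have $0\le t_y-g_yc_y<2c_y\le12L^2$, so $c_0\le6L^3$. If some $g_y$ is positive, then $c_0\ge t_y-g_yc_y\ge c_y\ge5L^2$. Otherwise, $c_0=t\ge5L^2$. This proves (1) and (2) for $i=0$.

Finally, (C2) gives $\sum_ie_i=rs$. Since $\LL_0\in c_0\Pi$, we have $(L-1)N_0\ge c_0n$, and hence $e_0\ge N_0\ge n$.
\end{proof}

The degrees in a decomposition of $K_{r,s}$ can be evened out by an exchange argument in the manner of Bryant, Horsley, and Maenhaut \cite{BHM}.

\begin{lemma}\label{lem:even}
Let $\{H_0,\ldots,H_g\}$ be a decomposition of $K_{r,s}$ into spanning subgraphs such that,  for each $i$, all degrees in $H_i$ have the same parity. Then there is a decomposition with the same numbers of edges and the same degree parities in which, for each $i$, the degrees in $H_i$ of any two vertices of the same part differ by at most 2.
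\end{lemma}

\begin{proof}
Among the decompositions with the given numbers of edges and parities, choose one that minimizes $\sum_i\sum_v\deg_{H_i}(v)^2$. Let $a$ and $a'$ be vertices in the same part, and let $\delta(i)=\deg_{H_i}(a)-\deg_{H_i}(a')$. Each $\delta(i)$ is even. Suppose that $\delta(i_0)\ge4$ for some $i_0$.

Define a directed multigraph $D$ on $\{0,\ldots,g\}$ as follows. For each vertex $b$ of the other part, include an arc from $i$ to $j$, where $ab\in E(H_i)$ and $a'b\in E(H_j)$. Then $\delta(i)$ is the outdegree of $i$ minus its indegree. Exchanging $ab$ and $a'b$ between $H_i$ and $H_j$ reverses this arc. It does not change the number of edges of any subgraph, or any degree other than those of $a$ and $a'$.

After deleting directed cycles from $D$, we can decompose what is left into directed paths so that each $i$ with $\delta(i)>0$ is the first vertex of exactly $\delta(i)$ paths, each $i$ with $\delta(i)<0$ is the last vertex of exactly $-\delta(i)$ paths, and no path begins or ends elsewhere. Regard each path as an edge joining its two ends. This gives a loopless multigraph with all degrees even, so it has a cycle through $i_0$, possibly of length 2.

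Reverse all paths on this cycle. For each vertex $i$ of the cycle, one of $\deg_{H_i}(a)$ and $\deg_{H_i}(a')$ increases by 2 and the other decreases by 2, and $|\delta(i)|$ becomes $\big||\delta(i)|-4\big|$. No other degrees change. Since $|\delta(i)|\ge2$ on the cycle and $\delta(i_0)\ge4$, the sum of squares decreases, while all parities are preserved. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:joins}
In the setting of Lemma~\ref{lem:list}, assume also (C1). Then $K_{r,s}$ has a decomposition into spanning subgraphs $H_0,\ldots,H_g$ such that $|E(H_i)|=e_i$, and every degree in $H_i$ is at most $c_i$ and congruent to $c_i$ modulo 2.
\end{cor}

\begin{proof}
If $r$ and $s$ are even, then $K_{r,s}$ decomposes into 4-cycles. If they are odd, then its subgraph $K_{r-1,s-1}$ does, and
$$e_1+\ldots+e_g=rs-e_0\le rs-n<(r-1)(s-1).$$
In either case we can form edge-disjoint subgraphs $H_1,\ldots,H_g$, where $H_i$ is a union of $e_i/4$ edge-disjoint 4-cycles. Let $H_0$ consist of the remaining $e_0$ edges, and regard all these subgraphs as spanning. For $i\ge1$, the degrees in $H_i$ are even, as is $c_i$. By (C1), the degrees in $H_0$ have the parity of $t$, which is the parity of $c_0$.

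Now apply Lemma~\ref{lem:even}. On either part of $K_{r,s}$, the average degree in $H_i$ is at most $e_i/r\le c_i$. If some vertex had degree greater than $c_i$, then its degree would be at least $c_i+2$. All other degrees in its part would then be at least $c_i$, and the average would exceed $c_i$. Hence all degrees in $H_i$ are at most $c_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and conclusion}

We recall the statement, in the terminology of Section 2, and put the pieces together.

\bigskip
\noindent{\bf Theorem~\ref{thm:main}} {\em Let $\LL$ be an $L$-list, and let $10^4L^{12}\le r\le s\le t$. Then $K_{r,s,t}$ has an $\LL$-decomposition if and only if (C1)--(C3) hold.}
\bigskip

\begin{proof}
Necessity was shown in Lemma~\ref{lem:nec}. Conversely, assume (C1)--(C3). Take $c_i$ and $\LL_i$ from Lemma~\ref{lem:list}, and $H_i$ from Corollary~\ref{cor:joins}. The number $n=r+s$ is even, and for every $i$ we have $c_i\ge5L^2$ and
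$$n\ge2\cdot10^4L^{12}>54L^3(6L^3)^3\ge54L^3c_i^3.$$
The list $\LL_i$ has sum $|E(H_i)|+c_in$ and at most $|E(H_i)|$ terms. By Proposition~\ref{pro:join}, the graph $H_i\bowtie\bar K_{c_i}$ has an $\LL_i$-decomposition. By Lemma~\ref{lem:split}, these together form an $\LL$-decomposition of $K_{r,s,t}$.
\end{proof}

Corollary~\ref{cor:main} is the case $k_1=\ldots=k_N=L=k$. Here $N=(rs+rt+st)/k$, so (C3) is equivalent to $t\le(k-1)rs/(r+s)$.

The assumption $k_i\ge7$ supplies routes with at least two edges, which are needed to carry out the shifts. The constant $10^4L^{12}$ has not been optimized, but some lower bound on $r$ is unavoidable. Indeed, a vertex of the smallest part lies on $(s+t)/2$ cycles, so $N\ge(s+t)/2$ is also necessary. For uniform length, we expect this to be the only further obstruction. This agrees with Theorem~\ref{thm:Cav} when the parts are equal.

\begin{conj}\label{conj}
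Let $k\ge7$ be odd and $r\le s\le t$. Then $K_{r,s,t}$ has a decomposition into $k$-cycles if and only if $r\equiv s\equiv t\pmod2$, $k\mid rs+rt+st$, and
$$\frac{s+t}2\le\frac{rs+rt+st}k\le rs.$$
\end{conj}

By Corollary~\ref{cor:main} and Lemma~\ref{lem:nec}, all that remains of Conjecture~\ref{conj} for a given $k$ is the finite set of triples with $r<10^4k^{12}$ and $t<(k-1)r$.

\end{document}
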